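\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\kk{\mathbf k}
\def\FF{\mathbb F}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}
\def\PP{\mathbb P}\def\CC{\mathbb C}\def\Sph{\mathbb S}
\def\D{\mathcal D}\def\E{\mathcal E}\def\C{\mathcal C}
\def\cP{\mathcal P}\def\V{\mathcal V}\def\cO{\mathcal O}
\def\dA{\mathscr A}\def\dB{\mathscr B}\def\dL{\mathscr L}
\def\dR{\mathscr R}\def\dX{\mathscr X}
\def\Ga{\Gamma}\def\La{\Lambda}\def\rd{\mathfrak r}
\def\Hom{\operatorname{Hom}}\def\RHom{\mathbf R\!\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}\def\Gl{\operatorname{Gl}}
\def\sd{\operatorname{sd}}\def\id{\operatorname{id}}
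\def\ddim{\operatorname{ddim}}\def\THH{\operatorname{THH}}
\def\prf{\mathscr P\!\mathit{erf}\mbox{-}}

\title[Universal varieties and geometric realizations]{Universal varieties and geometric realizations of derived noncommutative schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every $n$ we construct a smooth projective variety $Z_n$ over $\FF_p$, of dimension linear in $n$, with the following property. Over any perfect field of characteristic $p$, every derived noncommutative scheme with cohomology of countable dimension and with diagonal dimension at most $n$ has a geometric realization on $Z_n$. In particular, the derived categories of all smooth quasi-projective varieties of a given dimension are localizing subcategories of the derived category of one variety. Singular schemes are also realized on smooth projective varieties, with no use of resolution of singularities. More generally, we prove that such universal varieties exist over a field $\kk$ if and only if the space of absolute differentials $\Omega^1_\kk$ is finite dimensional. Over countable fields of this kind, finite diagonal dimension is both necessary and sufficient for a realization on a smooth projective variety.
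\end{abstract}

\maketitle

\section*{Introduction}

The derived category of a quasi-compact and quasi-separated scheme is the derived category of a differential graded (DG) algebra. This leads one to regard any cohomologically bounded DG algebra $\dR$, or rather its DG category of perfect modules $\prf\dR$, as a derived noncommutative scheme \cite{O1,O2}. One then wants to know how far this definition takes us from ordinary geometry. Orlov made the question precise through the notion of a geometric realization. This is an identification of the derived category $\D(\dR)$ with a localizing subcategory of $\D_{\mathrm{Qcoh}}(Z)$ for a commutative scheme $Z$ \cite[Def.~2.17]{O2}. The case of most interest is that of a smooth projective $Z$.

Such realizations have been found for one class of examples after another. They exist for gluings of smooth projective varieties along perfect bimodules \cite{O1}. Under a separability assumption they exist for finite dimensional algebras \cite{O1,O2}, finite dimensional DG algebras \cite{O3} and proper connective DG algebras \cite{RS}. In characteristic zero, resolution of singularities gives them for proper schemes \cite{KL,O1} and for smooth proper Deligne--Mumford stacks \cite{BLS}. In all these results the variety is built from the given category, and the realization is plain, that is, it preserves perfect objects. Efimov showed that a proper DG algebra need not have a plain realization on a smooth projective variety \cite{Ef1}.

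In this paper we treat the existence problem for Orlov's general notion of realization. The relevant invariant is the diagonal dimension, in a version that allows infinite direct sums (Definition~\ref{ddim}). We call $\prf\dR$ countable if $H^*(\dR)$ has at most countable dimension. The main result, Theorem~\ref{main}, concerns any field $\kk$ whose space of absolute differentials $\Omega^1_\kk$ is finite dimensional. It says that for each $n$ there is \emph{one} smooth projective variety $Z_n$ on which \emph{all} countable noncommutative schemes of diagonal dimension at most $n$ are realized. The condition on the field cannot be weakened: if it fails, no separated scheme of finite type carries even all elliptic curves (Theorem~\ref{sharp}). Over countable fields the condition on the dimension is also necessary, and we obtain a criterion for the existence of a realization (Theorem~\ref{criterion}).

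The result is strongest for perfect fields of characteristic $p$, where $\Omega^1_\kk=0$ however large $\kk$ is. The variety $Z_n$ is then defined over $\FF_p$, does not depend on $\kk$, and has dimension linear in $n$. Thus a single variety over $\FF_p$ carries all smooth quasi-projective varieties of a given dimension, whatever their moduli. Over $\CC$ this is impossible. We also obtain realizations of all separated schemes of finite type over perfect fields, and of all smooth and proper noncommutative schemes over arbitrary fields. Our realizations do not preserve perfect objects. In particular, we do not address Orlov's question \cite{O1} whether a smooth and proper noncommutative scheme is an \emph{admissible} subcategory of the perfect complexes on a smooth projective variety.

The proof has three parts. In Section~\ref{s:dir} we embed the given category into the derived category of an ordinary linear category $\Ga$ with nilpotent radical. Here we use the mapping telescope from Wall's theory of finitely dominated spaces, a theory that was brought to DG categories in \cite{Ef2}. In Section~\ref{s:diag} we forget the addition of morphisms in $\Ga$ and regard $\Ga$-modules as diagrams of complexes. By the theorem of Pirashvili and Waldhausen \cite{PW}, the resulting error is measured by topological Hochschild homology. In characteristic $p$, B\"okstedt periodicity lets us remove it with one finite diagram that expresses the relation $p=0$. This step is modelled on the Hopkins--Mahowald description of $\FF_p$ (see \cite{BCS}). The structure constants of $\Ga$ are then stored in a subposet of a power of the infinite star. In Section~\ref{s:star} we realize the infinite star on a smooth projective variety, using Artin--Schreier towers in characteristic $p$ and delta functions in characteristic zero. Section~\ref{s:univ} contains the main theorems.

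\section{Preliminaries on embeddings and diagonal dimension}

\subsection{Embeddings and gluing}

Let $\kk$ be a field. We regard the derived category $\D(\dA)$ of a small DG category, together with its enhancement, as a $\kk$-linear presentable stable $\infty$-category. Functors between such categories are assumed to be $\kk$-linear and to preserve colimits, so they correspond to bimodules \cite{To1}. Tensor products and limits are derived. We write $\D(Z)$ for $\D_{\mathrm{Qcoh}}(Z)$.

A fully faithful functor is called an {\sf embedding}. Thus a {\sf geometric realization} of $\prf\dR$ on $Z$ is an embedding $\D(\dR)\to\D(Z)$. Boundedness of $\dR$ will play no role. We use the following standard facts.
\begin{itemize}
\item[(E1)] Induction from a full DG subcategory is an embedding \cite{Ke}.
\item[(E2)] Tensor products and limits of embeddings are embeddings.
\item[(E3)] An embedding that is linear over a commutative ring $R$ remains an embedding after base change along any $R\to R'$, since base change is the passage to $R'$-module objects.
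\end{itemize}

For a functor $F\colon\D'\to\D$ the {\sf gluing} $\Gl(F)$ is the category of triples $(d',d,Fd'\to d)$. By taking the fibre of the arrow we identify it with the category of triples $(d',d,d\to Fd')$, and we use both descriptions. If $\D'=\D(\dB')$ and $\D=\D(\dB)$, then $\Gl(F)$ is the derived category of the triangular DG category formed by $\dB'$, $\dB$ and the bimodule of $F$ \cite{KL,O1}.

All our varieties come from the following theorem.

\begin{theorem}[{\cite[Th.~5.8]{O1}}]\label{orlov}
If $\prf\La$ is proper and has a full exceptional collection, then $\D(\La)$ embeds into $\D(W)$ for a smooth projective variety $W$ that is a tower of projective bundles.
\end{theorem}

\subsection{Diagonal dimension}

A bimodule over a DG category $\dA$ is {\sf free} if it is a direct sum, possibly infinite, of shifts of bimodules $\dA(a,-)\otimes\dA(-,b)$.

\begin{definition}\label{ddim}
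The {\sf diagonal dimension} $\ddim\dX$ of $\dX=\prf\dR$ is the least $n$ such that the diagonal bimodule of the DG category $\dX$ is a retract, in the derived category, of a bimodule having a filtration with $n+1$ free quotients.
\end{definition}

With finite sums this is the dimension of the diagonal of \cite{BF}.

\begin{example}\label{examples}
A smooth noncommutative scheme has finite diagonal dimension. If an algebra $A$ has projective dimension $n$ as a bimodule, then $\ddim\prf A\le n$. A smooth quasi-projective variety $X$ of dimension $e$ has diagonal dimension at most $2e$. Indeed, $\cO_\Delta$ has a left resolution by finite sums of exterior products of line bundles, and it is a retract of the first $2e+1$ terms because $\operatorname{Ext}^{2e+1}$ vanishes between coherent sheaves on $X\times X$ (see \cite{Ro}).
\end{example}

For a small DG category $\dA$ put $P=\bigoplus_a\dA(a,-)\otimes\dA(-,a)$, and let $J$ be the cone of the multiplication $P\to\dA$. Taking tensor powers over $\dA$ we obtain triangles
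\begin{equation}\label{eta}
K_m\longrightarrow\dA\xrightarrow{\ \eta_m\ }J^{\otimes m},
\qquad
K_m=\operatorname{Tot}\Bigl(\bigoplus_{\emptyset\ne I\subset\{1,\dots,m\}}P^{\otimes|I|}\Bigr).
\end{equation}
The bimodule $K_m$ has a filtration with $m$ free quotients. The map $\eta_m$ is a composition of $m$ {\sf ghosts}, that is, maps that vanish on cohomology. By the ghost lemma \cite{Ch}, the diagonal of $\dA$ is a retract of a bimodule with $m$ free quotients if and only if $\eta_m=0$.

A DG category is {\sf countable} if it has countably many objects and its complexes of morphisms have countable dimension.

\begin{lemma}\label{model}
Let $\dX=\prf\dR$ be countable with $\ddim\dX\le n$. Then $\D(\dR)\cong\D(\dA)$ for a countable DG category $\dA$ with $\eta_{n+1}=0$.
\end{lemma}

\begin{proof}
The bimodule $\dR$ is a countable colimit of compact objects. Hence the section in Definition~\ref{ddim} factors through a filtered subbimodule with countably many free generators. Take the full subcategory of $\dX$ formed by $\dR$ and the objects that occur in these generators, and replace it by a quasi-equivalent countable DG category.
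\end{proof}

\begin{proposition}\label{necessary}
Let $\kk$ be a countable field and let $\dX=\prf\dR$ be countable. Suppose that $\D(\dR)$ embeds into $\D(B)$, where $B$ is a DG algebra whose diagonal is a retract of an $s$-step extension of finitely generated free bimodules. Then $\ddim\dX<4s$.
\end{proposition}

\begin{proof}
Since $\kk$ is countable, $\dX$ is quasi-equivalent to a countable DG category $\dA$. Recall that a morphism is {\sf phantom} if it annihilates all morphisms from compact objects. When the compact objects form an essentially countable category, a composition of two phantom morphisms is zero \cite{Ne,Be}. This applies to modules and to bimodules over $\dA$.

Let $F,G$ be left $\dA$-modules. Maps of bimodules $E\to\Hom_\kk(F,G)$ correspond to maps of left modules $E\otimes_\dA F\to G$. The module $F$ is a filtered colimit of representable ones, and all compact modules are representable. So $-\otimes_\dA F$ takes ghosts to phantom morphisms. It follows that any map to $\Hom_\kk(F,G)$ vanishes after composition with two ghosts.

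Let $\Phi$ be the embedding. The dual of the diagonal bimodule is given by
\[
\dA(x,y)^*\cong\RHom_\dA\bigl(y,\dA(x,-)^*\bigr)\cong\RHom_B\bigl(F(y),G(x)\bigr),
\]
where $F(y)=\Phi y$ and $G(x)=\Phi(\dA(x,-)^*)$. By the assumption on $B$, the bimodule $\dA^*$ is a retract of an $s$-step extension of finite sums of shifts of $\Hom_\kk(F,G)$. The dual map $\eta_{2s}^*$ is a composition of $2s$ ghosts with target $\dA^*$, so it is zero.

Therefore $\eta_{2s}\otimes_{\dA^{\circ}\otimes\dA}N$ vanishes on cohomology for every bimodule $N$. This property is equivalent to being phantom, and it is inherited by $J^{\otimes2s}\otimes_\dA\eta_{2s}$. Thus $\eta_{4s}$ is a composition of two phantom morphisms and vanishes.
\end{proof}

\section{Directed DG categories and basic categories}\label{s:dir}

\subsection{Directed DG categories}

\begin{definition}
A DG category is {\sf directed with $\ell$ layers} if its objects are divided into $\ell$ numbered classes, every object has endomorphism complex $\kk$, and nonzero morphisms between distinct objects go only from lower classes to higher ones.
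\end{definition}

Under gluing the numbers of layers add.

\begin{proposition}\label{directed}
Let $\dA$ be a countable DG category with $\eta_{n+1}=0$. Then $\D(\dA)$ embeds into $\D(\dB)$, where $\dB$ is countable and directed with $4(n+1)$ layers.
\end{proposition}

\begin{proof}
Let $\dB_0$ be the directed DG category with objects $(a,i)$, where $a\in\dA$ and $0\le i\le n$, and with complex of morphisms $\dA(a,b)$ from $(a,i)$ to $(b,j)$ for $i<j$. The projection $\dB_0\to\dA$ gives a restriction functor $\Phi\colon\D(\dA)\to\D(\dB_0)$ with left adjoint $\Psi$. The reduced bar complex identifies the bimodule $\dA\otimes_{\dB_0}\dA$ of $\Psi\Phi$ with the bimodule $K_{n+1}$ of \eqref{eta}. So the identity functor is a retract of $\Psi\Phi$. It is therefore the telescope of an idempotent, that is, the cone of an endomorphism $u$ of $\Psi\Phi'$, where $\Phi'=\bigoplus_\NN\Phi$.

By adjunction, $\D_1=\Gl(\Phi\Psi)$ is the category of triples $(d',d,\Psi d\to\Psi d')$. Define $\Phi_1\colon\D(\dA)\to\D_1$ by $\Phi_1x=(\Phi'x,\Phi'x,u_x)$. Let $\Psi_1\colon\D_1\to\D(\dA)$ send a triple to the cone of its arrow. Then $\Psi_1\Phi_1\cong\id$.

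Put $E=\Phi_1\Psi_1$. The tower in which $\Phi_1$ and $\Psi_1$ alternate has two cofinal subtowers, and comparing them gives
\[
\D(\dA)\cong\lim\bigl(\cdots\xrightarrow{E}\D_1\xrightarrow{E}\D_1\bigr).
\]
Let $F$ be the endofunctor of $\D_1^\NN$ given by $F(d')_j=d'_j\oplus Ed'_{j+1}$. The limit is the full subcategory of $\Gl(F)$ formed by the triples for which all components $d'_j\to d_j$ and $Ed'_{j+1}\to d_j$ are isomorphisms. This subcategory is closed under colimits.

The categories $\D_1$ and $\D_1^\NN$ are derived categories of directed DG categories with $2(n+1)$ layers. All the functors used preserve modules with cohomology of countable dimension, so the gluing bimodules may be chosen countable. Hence $\Gl(F)=\D(\dB)$ with $\dB$ as required.
\end{proof}

\subsection{Basic categories}

\begin{definition}
An ordinary $\kk$-linear category $\Ga$ is {\sf basic} if it has a nilpotent ideal $\rd$ such that in $\Ga/\rd$ every object has endomorphism ring $\kk$ and there are no nonzero morphisms between distinct objects.
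\end{definition}

\begin{proposition}\label{basic}
Let $\dB$ be countable and directed with $\ell$ layers. Then $\D(\dB)$ embeds into $\D(\Ga)$ for a countable basic category $\Ga$ of global dimension at most $3\ell-1$.
\end{proposition}

\begin{proof}
Let $h_b$ be the module represented by $b\in\dB$, and let $c_b$ be the cone of its identity map. The objects of $\Ga$ are all the modules $h_b[i]$ and $c_b[i]$, and the morphisms are the closed maps of degree zero.

For a fixed $b$ these objects form the linear quiver
\[
\cdots\to h_b[i]\to c_b[i]\to h_b[i+1]\to c_b[i+1]\to\cdots
\]
with the relations that the compositions $h_b[i]\to h_b[i+1]$ vanish. Its radical has cube zero and its global dimension is $2$. The category $\Ga$ is triangular with $\ell$ diagonal blocks, each a disjoint union of such quivers. Hence $\rd^{3\ell}=0$, and the global dimension is at most $2\ell+(\ell-1)$.

Consider the functor $\D(\dB)\to\D(\Ga)$ that sends $y$ to the complex $\Hom^\bullet_\dB(-,y)$. It preserves direct sums, and its left adjoint sends $\Ga(-,x)$ to $x$. It suffices to check that the counit is an isomorphism on each $h_b$.

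We have $\Hom^i_\dB(x,h_b)=\Ga(x,c_b[i])$. So the image of $h_b$ is a complex of representable $\Ga$-modules. This complex is h-projective, because $\Ga$ has finite global dimension. The left adjoint therefore takes it to the direct sum totalization of
\[
\cdots\to c_b[i]\to c_b[i+1]\to\cdots .
\]
The result is $h_b\otimes U$, where $U$ has a basis of elements $u_i$ of degree $-1$ and $v_i$ of degree $0$, with $du_i=\pm v_i\pm v_{i+1}$ for $i\in\ZZ$. The counit sends each $v_i$ to $\pm1$, and this is a quasi-isomorphism $U\to\kk$.
\end{proof}

\section{Diagrams of complexes and topological Hochschild homology}\label{s:diag}

In this section $\kk$ is a countable field with prime field $\FF$, and $dt_1,\dots,dt_r$ is a basis of $\Omega^1_\kk$. The $t_i$ are algebraically independent, so they generate a subgroup $G\cong\ZZ^r$ of $\kk^\times$. For a perfect field of characteristic $p$ the group $G$ is trivial, and all twists below may be ignored. It is convenient here to work with left modules.

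\subsection{Twisted diagrams and powers of the star}

Let $X$ be a simplicial set and let $\alpha$ be a normalized $2$-cocycle on $X$ with values in $G$. Since $G$ acts on the identity functor of $\D(\kk)$, the map $\alpha\colon X\to K(G,2)$ defines a locally trivial family of categories over $X$ with fibre $\D(\kk)$. Denote by $\D(X,\alpha)$ the category of all its sections. For trivial $\alpha$ this is the category of diagrams $\D(X)=\operatorname{Fun}(X,\D(\kk))$.

Equivalently, $\D(X,\alpha)$ is the derived category of a DG category $\kk^\alpha[X]$. Its objects are the vertices of $X$, and its morphisms are the twisted chains on the mapping spaces of the $\infty$-category presented by $X$. For the nerve of an ordinary category, $\kk^\alpha[X]$ is the usual twisted linearization. The construction $\D(-,\alpha)$ takes disjoint unions to products, and pushouts along inclusions to fibre products.

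We call $X$ {\sf semi-simplicial} if all faces of nondegenerate simplices are nondegenerate. Such an $X$ is obtained by freely adjoining degeneracies to a graded set with face maps. This class is closed under finite products.

The {\sf infinite star} $\Sigma$ is the poset formed by a countably infinite set of incomparable elements and one greatest element $*$.

\begin{proposition}\label{stars}
For every $h$ there are a finite poset $Y_h$ and a cocycle $\beta$ on it with the following property. For any countable semi-simplicial $X$ of dimension at most $h$ and any $\alpha$, the category $\D(X,\alpha)$ embeds into $\D(Y_h,\beta)\otimes\D(\Sigma)^{\otimes(h+1)}$. If $r=0$, then $Y_h$ is a point.
\end{proposition}

\begin{proof}
Let $\varphi\colon P'\to P$ be a monotone map of posets and let $\alpha$ be a cocycle on $P$. By the bar construction, the value of $\kk^\alpha[P]\otimes_{\kk^\alpha[P']}\kk^\alpha[P]$ at $a\le b$ is the chain complex of the poset $\varphi^{-1}[a,b]$. Hence $\varphi^*$ is an embedding if all these posets have the homology of a point.

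Let $\sd X$ be the nerve of the category opposite to the category of nondegenerate simplices of $X$ and face inclusions. The first vertex map $\sd X\to X$ induces an embedding
\begin{equation}\label{sd}
\D(X,\alpha)\longrightarrow\D(\sd X,\alpha).
\end{equation}
Indeed, by (E2) and induction on skeleta it is enough to check this for $X=\Delta^q$. In that case $\varphi^{-1}[a,b]$ consists of the subsets $I\subset[0,q]$ with $a\le\min I\le b$, and one of them contains all the others.

The vertices of a nondegenerate simplex of $\sd X$ are distinct. So $\sd^2X$ is the nerve of a poset, and we may view it as a simplicial complex $K$ of dimension at most $h$. Then $\sd^3X$ is the poset $\mathsf S(K)$ of simplices of $K$, ordered by reverse inclusion.

Fix a finite triangulation $Y$ of $(\CC\PP^h)^r$. Put $Y_h=\mathsf S(Y)$, and let $\beta$ represent the tautological class in $H^2(Y,G)$. The class of $\alpha$ on $K$ is the inverse image of this class under a continuous map. By the general simplicial approximation theorem \cite[\S16]{Mu}, it is also the inverse image under a simplicial map $K'\to Y$ from some subdivision $K'$ of $K$.

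The carrier map $\mathsf S(K')\to\mathsf S(K)$ satisfies the criterion above. Indeed, the inverse image of the interval between a simplex $\tau$ and its face $\rho$ is a deformation retract of the open star of $\rho$ in the closed simplex $\tau$, and this open star is convex. Applying \eqref{sd} once more, we embed $\D(X,\alpha)$ into $\D(P,\alpha)$, where $P$ is the poset of nonempty chains in $\mathsf S(K')$ under reverse inclusion.

For each $0\le i\le h$ assign to a chain its simplex of dimension $i$, or $*$ if it has none. This makes $P$ a full subposet of $\Sigma^{h+1}$. Together with the map $P\to\mathsf S(K')\to Y_h$, it makes $P$ a full subposet of $Y_h\times\Sigma^{h+1}$ on which $\beta$ is cohomologous to $\alpha$. Now apply (E1).
\end{proof}

\subsection{Modules as diagrams}

Let $\Ga$ be a countable basic category of global dimension at most $d$, where $d\ge2$. Let $\cP$ be its additive hull, whose objects are the finite sequences of objects of $\Ga$. We regard $\Ga$-modules as $\kk$-linear functors on $\cP$.

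Choose an acyclic group $H$ whose centre contains $G$ \cite{BDH}; for $r=0$ take $H=1$. Since homology commutes with filtered unions, we may assume that $H$ is countable. The group $G$ acts freely on the morphisms of the category $\cP\times H$ by $g(f,h)=(gf,gh)$. Let $\C$ be the quotient category, considered without any additive structure. Choosing representatives for $H/G$, with $1$ among them, we obtain
\[
\kk[\cP\times H]\otimes_{\kk[G]}\kk=\kk^\alpha[\C],
\]
where $\alpha$ comes from the central extension $H\to H/G$. The rule $(f,h)\mapsto f$ defines a $\kk$-linear functor $\kk^\alpha[\C]\to\cP$.

Consequently, a map $X\to N\C$ to the nerve gives a restriction functor $\D(\Ga)\to\D(X,\alpha)$. Computing morphisms by the skeleta of $X$, we get
\begin{equation}\label{hom}
\RHom_{\D(X,\alpha)}(M,M')\cong\RHom_{\Ga^\circ\otimes\Ga}\bigl(C(X),\Hom_\kk(M,M')\bigr).
\end{equation}
Here $C(X)$ is the complex of projective bimodules
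\[
C_q(X)=\bigoplus_{x_0\to\dots\to x_q}\cP(x_q,-)\otimes\cP(-,x_0).
\]
The sum is over the nondegenerate $q$-simplices of $X$, and the differential is that of the bar complex of $\kk^\alpha[\C]$. Composition gives an augmentation $C(X)\to\Ga$, which corresponds under \eqref{hom} to the restriction of morphisms.

Let $S$ and $S'$ be the direct sums of all simple left and all simple right $\Ga$-modules. Put
\[
H_*(X)=H_*(S'\otimes_\Ga C(X)\otimes_\Ga S),\qquad T=\Tor_*^\Ga(S',S).
\]
The space $T$ lies in degrees at most $d$. Since $\rd$ is nilpotent, Nakayama's lemma shows that the functor $S'\otimes_\Ga-\otimes_\Ga S$ detects quasi-isomorphisms between homologically bounded below complexes of bimodules.

In characteristic $p$, let $\V$ be the category of the spaces $\FF_p^m$ and linear maps, and let $V$ be its tautological representation. Tensor product gives a functor $\mu\colon\C\times\V\to\C$ that commutes with the projections to $H/G$.

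\begin{lemma}\label{thh}
In characteristic zero, $H_*(N\C)=T$. In characteristic $p$ we have $\Tor_*^{\FF_p[\V]}(V^*,V)=\FF_p[\sigma]$ with $\sigma$ of degree $2$, and $H_*(N\C)=T[\sigma]$. Here $\sigma$ acts through $\mu$, and the augmentation sends $\sigma$ to $0$.
\end{lemma}

\begin{proof}
This is a relative form of the theorem of \cite{PW}. Let $\Sph$ be the sphere spectrum. The functors $\cP\to\D(\kk)$ that preserve finite sums are the modules over $\cP\otimes_\Sph\kk$ (see \cite[\S C.1.5]{SAG}). Since $H$ is acyclic, restriction gives $\kk[G]$-linear embeddings
\[
\D(\cP\otimes_\Sph\kk)\longrightarrow\D(\kk[\cP])\longrightarrow\D(\kk[\cP\times H]).
\]
Apply (E3) to $\kk[G]\to\kk$. We find that restriction along
\[
\kk^\alpha[\C]\longrightarrow\cP\otimes_{\Sph[G]}\kk=\cP\otimes_\kk U,
\qquad U=\kk\otimes_{\Sph[G]}\kk,
\]
is an embedding. Therefore
\[
S'\otimes_{\kk^\alpha[\C]}S\cong S'\otimes_{\cP\otimes_\kk U}S\cong(S'\otimes_\Ga S)\otimes_\kk\Theta,
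\qquad\Theta=\kk\otimes_U\kk=\THH(\kk/\Sph[G]).
\]
The cotangent complex of $\kk$ over $\FF$ is $\Omega^1_\kk$, so that of $\kk$ over $\FF[G]$ vanishes. Hence $\operatorname{HH}(\kk/\FF[G])=\kk$. In characteristic zero this says that $\Theta=\kk$.

In characteristic $p$, B\"okstedt's theorem gives $\THH_*(\FF_p)=\FF_p[\sigma]$ (see \cite[Th.~IV.4.4]{NS}). The calculation above, with $\Ga=\kk=\FF_p$, identifies this ring with the Tor groups over $\FF_p[\V]$. The cone of $\sigma$ on the connective spectrum $\Theta$ is
\[
\Theta\otimes_{\THH(\FF_p)}\FF_p=\operatorname{HH}(\kk/\FF_p[G])=\kk,
\]
so $\pi_*\Theta=\kk[\sigma]$. Finally, the tensor product $\cP\times\V\to\cP$ is additive in each variable, and it induces the action of $\FF_p\otimes_\Sph\FF_p$ on the factor $U$. Thus $\mu$ induces the action of $\THH(\FF_p)$ on $\Theta$.
\end{proof}

\subsection{Finite dimensional pieces of the nerve}

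Take any set of simplices of $N\C$, degenerate ones allowed, that is closed under faces. Freely adjoining degeneracies gives a countable semi-simplicial $X$ with a map to $N\C$. We call $X$ a {\sf piece} of $N\C$.

\begin{lemma}\label{truncation}
For each $m\ge2$ there are pieces $X^{[m]}$ and $X^{(m)}$ whose homology $H_*$ maps isomorphically onto $H_{\le m}(N\C)$. The first has dimension at most $m$. The second has dimension at most $m+1$ and contains all $m$-simplices of $N\C$.
\end{lemma}

\begin{proof}
Let $B_q=\bigoplus S'(x_q)\otimes S(x_0)$, the sum being over all $q$-simplices. This complex computes $H_*(N\C)$. For a sequence $x=(\gamma_1,\dots,\gamma_l)$, the space $S(x)$ has a basis given by the standard inclusions $\iota_a\colon\gamma_a\to x$, and $S'(x)$ has a basis given by the projections $\pi_b\colon x\to\gamma_b$. We regard $\iota_a$ and $\pi_b$ as morphisms of $\C$ with trivial component in $H$.

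Let $q\ge2$. Call a $q$-simplex \emph{special} if its first and last vertices have length $1$. Its summand in $B_q$ is then one dimensional. Call it \emph{conical} if it is obtained by putting some $\iota_a$ in front of a simplex $\tau$ whose first and last vertices have length at least $2$. Let $B_q^{\mathrm{sp}}$ and $B_q^{\mathrm{con}}$ be the corresponding parts of $B_q$.

The differential $\partial$ is injective on $B_q^{\mathrm{con}}$. Indeed, the only face of $(\iota_a,\tau)$ whose first vertex has length at least $2$ is $\tau$, and the $\iota_a$ are linearly independent. We claim that
\begin{equation}\label{span}
B_q=B_q^{\mathrm{con}}+B_q^{\mathrm{sp}}+\partial B_{q+1}.
\end{equation}
Take a simplex $\rho=(x_0\to\dots\to x_q)$ with nonzero summand. The boundaries of the simplices $(\iota_a,\rho)$ reduce us to the case where $x_0$ has length $1$. The boundaries of the simplices $(\rho,\pi_b)$ then express the summand of $\rho$ through special simplices and the simplices
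\[
\rho'=(x_1\to\dots\to x_q\to\gamma_b).
\]
If $x_1$ has length $0$, the summand of $\rho'$ vanishes, and if it has length $1$, then $\rho'$ is special. Otherwise use the boundaries of $(\iota_a,\rho')$. Apart from $\rho'$, they involve only special simplices and the simplices $(\gamma_a\to x_1\to\dots\to x_q)$, which are special or conical. This proves \eqref{span}.

For $X^{[m]}$ take all simplices of dimension less than $m$, all conical $m$-simplices, and a set of special $m$-simplices. By the two facts just proved, we can choose this set so that the resulting term of degree $m$ maps isomorphically onto $B_m/\partial B_{m+1}$. For $X^{(m)}$ take all simplices of dimension at most $m$, all conical $(m+1)$-simplices, and a set of special ones such that the term of degree $m+1$ maps isomorphically onto $\partial B_{m+1}$.
\end{proof}

\subsection{The relation $p=0$}

\begin{lemma}\label{relation}
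There are a finite poset $\Pi$ of dimension $2$ and a functor $\Pi\to\V$ such that $\Tor_*^{\FF_p[\Pi]}(V^*,V)$ maps isomorphically onto $\FF_p\oplus\FF_p\sigma$.
\end{lemma}

\begin{proof}
Let $X$ be the semi-simplicial set with vertices $x,z,o,y$ and edges
\[
i_1,\dots,i_p,\delta\colon x\to z,\qquad q_1,\dots,q_p,\nabla\colon z\to y,
\]
\[
u\colon x\to o,\qquad v\colon o\to y,\qquad e_0,e_1\colon x\to y.
\]
It has one triangle for each of the relations
\[
vu=e_0,\quad q_ai_b=e_0\ \ (a\ne b),\quad q_ai_a=e_1,\quad q_a\delta=e_1,\quad\nabla i_a=e_1,\quad\nabla\delta=e_0.
\]
Send $x,z,o,y$ to $\FF_p,\FF_p^{\,p},0,\FF_p$. Send $i_a$ and $q_a$ to the standard inclusions and projections, $\delta$ and $\nabla$ to the diagonal and the sum, and $e_0,e_1$ to $0,1$. This defines a map $X\to N\V$.

Consider the full subcategory of $\D(X)$ formed by the diagrams $M$ for which $M_o=0$ and the maps $e_1$ and $(i_a)\colon M_x^{\oplus p}\to M_z$ are isomorphisms. The triangles other than the last determine $e_0,q_a,\delta,\nabla$ from $M_x$ up to a contractible choice. The last triangle is then a homotopy from $p\cdot\id_{M_x}$ to zero. So the subcategory is the derived category of the free algebra on one generator of homological degree $1$, and $V$ is its one dimensional module. Hence the Tor groups over $X$ are $\FF_p$ in degrees $0$ and $2$ and vanish otherwise. In degree $0$ they are detected by the augmentation. Without the last triangle the same argument gives $\FF_p$ in degree $0$ only. Thus a nonzero $2$-cycle involves the last triangle with a nonzero coefficient.

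Lift matrices over $\FF_p$ entry by entry to matrices $\tilde f$ over $\ZZ/p^2$, preserving $0$ and $1$. The formula $(g,f)\mapsto(\tilde g\tilde f-\widetilde{gf})/p$ defines a linear form on the $2$-chains of $N\V$, and by associativity it vanishes on boundaries. It is nonzero on the last triangle and zero on the others. So our cycle maps to a nonzero multiple of $\sigma$. By \eqref{sd} we may take $\Pi=\sd^2X$.
\end{proof}

\begin{proposition}\label{diagrams}
There is a finite directed category $\La$ over $\FF$, with finite dimensional spaces of morphisms and depending only on $\FF$, with the following property. For every $\Ga$ as above, $\D(\Ga)$ embeds into $\D(Q,\alpha)\otimes\D(\La)$ for some countable semi-simplicial $Q$ of dimension at most $d+3$ and some $\alpha$.
\end{proposition}

\begin{proof}
In characteristic zero take $Q=X^{[d]}$ and $\La=\FF$. By Lemmas~\ref{thh} and~\ref{truncation} the map $C(Q)\to\Ga$ is a quasi-isomorphism, and we apply \eqref{hom}.

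In characteristic $p$ put $X_1=X^{(d+2)}$ and $X_2=X^{[d]}$. The product $X_2\times\Pi$ is semi-simplicial of dimension at most $d+2$. So $\mu$ gives a map $\mu\colon X_2\times\Pi\to X_1$ over $N\C$ that preserves nondegenerate simplices. Form the fibre product
\[
\E=\D(X_1,\alpha)\times_{\D(X_2\times\Pi,\alpha)}\D(X_2,\alpha)
\]
with respect to the functors $\mu^*$ and $N\mapsto N\boxtimes V$. For a $\kk$-linear functor $M$ on $\cP$ there is a canonical isomorphism $M(x\otimes V)\cong M(x)\otimes V$. Hence restriction defines a functor $\D(\Ga)\to\E$.

We show that it is an embedding. By \eqref{hom}, we must check that the homotopy pushout of
\[
C(X_1)\longleftarrow C(X_2)\otimes\bigl(V^*\otimes_{\FF_p[\Pi]}V\bigr)\longrightarrow C(X_2)
\]
maps quasi-isomorphically to $\Ga$. The right arrow is given by the pairing of $V^*$ with $V$. By Lemma~\ref{relation}, the pushout is the cone of a map $C(X_2)[2]\to C(X_1)$. After tensoring with $S'$ and $S$, this map induces on homology the multiplication
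\[
\sigma\colon T[\sigma]_{\le d}\longrightarrow T[\sigma]_{\le d+2}.
\]
It is injective, and the augmentation identifies its cokernel with $T$. Nakayama's lemma completes the check.

It remains to embed $\E$. Let $\Pi^{\triangleright}$ be $\Pi$ with a greatest element adjoined, and put
\[
Q=X_1\ \cup_\mu\ (X_2\times\Pi\times\Delta^1)\ \cup\ (X_2\times\Pi^{\triangleright}).
\]
The end $1$ of the cylinder is attached to $X_1$, and the end $0$ is attached to $X_2\times\Pi\subset X_2\times\Pi^\triangleright$. Then $Q$ is semi-simplicial of dimension at most $d+3$. It maps to the nerve of $H/G$, so it carries the cocycle $\alpha$.

Being a double mapping cylinder, $Q$ presents the cocartesian fibration of the diagram $X_1\leftarrow X_2\times\Pi\to X_2$ \cite[\S3.2.2]{HTT}. Thus the three parts are full subcategories. The morphisms from $(x,\pi)$ to $y\in X_1$ are those from $\mu(x,\pi)$ to $y$, and the morphisms from $(x,\pi)$ to $x'\in X_2$ are those from $x$ to $x'$. There are no other morphisms between the parts.

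Let $\La$ be obtained from $\FF_p[\Pi]$ by adjoining two mutually orthogonal objects $w_1,w_2$ in a new top layer, with $\La(\pi,w_1)=\FF_p$ and $\La(\pi,w_2)=V_\pi^*$. Let $\dL\subset\kk^\alpha[Q]\otimes\La$ be the full subcategory with objects
\[
((x,\pi),\pi),\qquad(y,w_1),\qquad(x,w_2),\qquad\text{where }x\in X_2,\ \pi\in\Pi,\ y\in X_1.
\]
Since $\Pi$ is a poset, the diagonal $\Pi\to\Pi\times\Pi$ is fully faithful. An $\dL$-module therefore consists of twisted diagrams $L,M,N$ on $X_2\times\Pi$, $X_1$, $X_2$ and two maps $L\to\mu^*M$ and $L\to N\boxtimes V$. The category $\E$ is the full subcategory where both maps are isomorphisms. By (E1), $\D(\dL)$ embeds into $\D(Q,\alpha)\otimes\D(\La)$.
\end{proof}

\section{A geometric realization of the infinite star}\label{s:star}

In this section we work over the prime field $\FF$.

\begin{lemma}\label{orthogonal}
There is a DG category $\La_0$ such that $\prf\La_0$ is proper and has a full exceptional collection, together with a perfect object $O$ and objects $M_1,M_2,\dots$ of $\D(\La_0)$, for which
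\[
V_i\xrightarrow{\ \sim\ }\RHom\Bigl(M_i,\bigoplus_jM_j\otimes V_j\Bigr)
\qquad\text{and}\qquad
\RHom(O,M_i)\cong\FF[-1]
\]
for all $i$ and all complexes of vector spaces $V_j$.
\end{lemma}

\begin{proof}
Suppose first that $\FF=\mathbb Q$. Let $\D(\La_0)$ be the gluing of two copies of $\D(\PP^1)$ along the functor $J^1$ of first jets. A sheaf $M$ with a connection gives an object $(M,M,M\to J^1M)$. Morphisms between two such objects are computed by the de Rham complex, so they are the derived morphisms of $D$-modules. Let $O$ be the structure sheaf. Let $M_i$ be the delta module $A/A(x-i)$ at the point $i$, where $A=\FF\langle x,\partial\rangle$ is the Weyl algebra. On $M_i\cong\FF[\partial]$ the operator $x-i$ is surjective with kernel $\FF$, and $\partial$ is injective with cokernel $\FF$. For $j\ne i$ the operator $x-i$ is invertible on $M_j$. This gives both formulas.

Now let $\FF=\FF_p$. Consider the commuting finite endomorphisms $f(x)=x^p$ and $g(x)=x^p-x$ of $\PP^1$. Let $\D'$ be the gluing of two copies of $\D(\PP^1)$ along $\id\oplus f_*$. The functor $g_*$ acts on $\D'$, and we let $\D(\La_0)$ be the gluing of two copies of $\D'$ along $\id\oplus g_*$. Both functors preserve perfect objects, so $\prf\La_0$ is proper and has a full exceptional collection.

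A sheaf $M$ with commuting maps $a\colon M\to f_*M$ and $b\colon M\to g_*M$ gives an object of $\D(\La_0)$. Let $N$ be a second such object, for which $a$ and $b$ are invertible. Then $\RHom_{\La_0}(M,N)$ is the iterated fibre of the commuting operators $1-T_f$ and $1-T_g$ on $\RHom_{\PP^1}(M,N)$, where
\[
T_f(u)=a^{-1}f_*(u)\,a,\qquad T_g(u)=b^{-1}g_*(u)\,b.
\]
Let $O$ be the structure sheaf with its canonical maps.

Choose distinct primes $l_1,l_2,\dots$, all different from $p$, and fix $i$. Take $\omega_0\in\overline\FF_p$ of degree $l_i$. Extend it to a sequence $(\omega_m)_{m\in\ZZ}$ with $g(\omega_{m+1})=\omega_m$, such that $\omega_1$ is not periodic under $g$. This is possible, since at most one of the $p$ preimages of $\omega_0$ is periodic.

For $m\ge1$ the element $\omega_m$ is not conjugate to any other term of the sequence. Otherwise, since $g$ commutes with Frobenius, the later of the two terms would be periodic, and so would $\omega_1$. The field $K$ generated by all $\omega_m$ is thus an infinite tower of Artin--Schreier extensions of $\FF_p(\omega_0)$, that is, its $\ZZ_p$-extension. In particular, the map $c\mapsto c^p-c$ is surjective on $K$, with kernel $\FF_p$. Moreover, for $m\ge1$ the degree of $\omega_m$ is divisible by $l_i$, so $\omega_m$ is not conjugate to any term of the sequences chosen for $j\ne i$.

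Let $K_m$ be the space $K$ on which $x$ acts as multiplication by $\omega_m$. Put $M_i=\bigoplus_{m\in\ZZ}K_m$, a torsion sheaf on $\mathbb A^1\subset\PP^1$. Let $a$ be the Frobenius of $K$ on each summand, and let $b$ be given by the identity maps $K_m\to g_*K_{m+1}$. These are commuting isomorphisms.

On the global sections of $M_i$ the operator $b-1$ is injective with cokernel $K$. On this cokernel $a-1$ is surjective with kernel $\FF_p$. Hence $\RHom(O,M_i)\cong\FF_p[-1]$.

Put $N=\bigoplus_jM_j\otimes V_j$. We have $\RHom_{\PP^1}(M_i,N)=\prod_m\RHom_{\PP^1}(K_m,N)$, and $T_g$ maps the factor with index $m+1$ to the factor with index $m$. The fibre of $1-T_g$ is therefore the limit of this tower. For $m\ge1$, only the summand $K_m\otimes V_i$ of $N$ meets the support of $K_m$. So the limit is
\[
\lim_m\RHom_{\FF_p[x_m]}(K,K\otimes V_i)=\RHom_R(K,K\otimes V_i).
\]
Here $R=\bigcup_m\FF_p[x_m]$ with $x_m=g(x_{m+1})$, and $R$ maps onto $K$ by $x_m\mapsto\omega_m$.

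The map $g$ is \'etale on $\mathbb A^1$, so the localization of $R$ at the kernel $\mathfrak m$ is a discrete valuation ring. Thus the last complex is $\RHom_R(K,K)\otimes V_i$, and $\RHom_R(K,K)$ has cohomology only in degrees $0$ and $1$. In degree $0$ it is $K$, and $T_f$ is the inverse of Frobenius. In degree $1$ the operator $T_f$ vanishes. Indeed, an extension of $K$ by $K$ is annihilated by $\mathfrak m^2$, so its restriction along the Frobenius of $R$ is annihilated by $\mathfrak m$ and splits. The fibre of $1-T_f$ is therefore $V_i$.
\end{proof}

\begin{proposition}\label{star}
There is a tower of projective bundles $Z_\Sigma$ over $\FF$ such that $\D(\Sigma)$ embeds into $\D(Z_\Sigma)$.
\end{proposition}

\begin{proof}
Theorem~\ref{orlov} applies to the gluing of $\D(\FF)$ and $\D(\La_0)$ along $U\mapsto U\otimes O$. Consider in this gluing the triples $(U,M,U\otimes O\to M)$ with $M$ of the form $\bigoplus M_i\otimes V_i$. By Lemma~\ref{orthogonal}, they form a localizing subcategory equivalent to the category of data $U\to\bigoplus V_i[-1]$. Passing to the cone of the arrow, we identify this with the category of data $\bigoplus V_i[-1]\to U'$, which is $\D(\Sigma)$.
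\end{proof}

\section{Universal varieties}\label{s:univ}

\subsection{Existence of geometric realizations}

\begin{theorem}\label{main}
Let $\kk$ be a field with prime field $\FF$, and suppose that $\Omega^1_\kk$ has a finite basis $dt_1,\dots,dt_r$. For every $n\ge0$ there is a smooth projective variety $Z_n$ over $\FF(t_1,\dots,t_r)$ such that:
\begin{enumerate}
\item[1)] every countable derived noncommutative scheme over $\kk$ of diagonal dimension at most $n$ has a geometric realization on $Z_n\otimes\kk$;
\item[2)] $Z_n$ is a tower of projective bundles and depends only on $n$, $r$ and $\FF$;
\item[3)] if $r=0$, then $Z_n=W\times Z_\Sigma^{12n+15}$, where $W$ and $Z_\Sigma$ depend only on $\FF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $h=12n+14$. The category $\D(\La)\otimes\D(Y_h,\beta)$ is defined over $\FF(t_1,\dots,t_r)$, and it is the derived category of a finite dimensional directed algebra. By Theorem~\ref{orlov} it embeds into $\D(W)$ for a tower of projective bundles $W$. For $r=0$ it does not depend on $n$. Put $Z_n=W\times Z_\Sigma^{h+1}$. Then 2) and 3) hold.

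Given a noncommutative scheme as in 1), choose $\dA$ by Lemma~\ref{model}. We may assume that $\kk$ is countable. In characteristic zero this is automatic. In characteristic $p$ the $t_i$ form a $p$-basis, and the structure constants of $\dA$ lie in a countable subfield with the same $p$-basis. The equality $\eta_{n+1}=0$ holds over this subfield, since it is a direct summand of $\kk$. By (E3) a realization over the subfield gives one over $\kk$.

By Propositions~\ref{directed} and~\ref{basic}, $\D(\dA)$ embeds into $\D(\Ga)$, where $\Ga$ is countable and basic of global dimension at most $d=12n+11$. We replace $\Ga$ by its opposite in order to use left modules. Since $h=d+3$, Propositions~\ref{diagrams}, \ref{stars} and~\ref{star}, together with (E2) and (E3), give embeddings
\[
\D(\Ga)\to\D(\La)\otimes\D(Q,\alpha)\to\D(\La)\otimes\D(Y_h,\beta)\otimes\D(\Sigma)^{\otimes(h+1)}\to\D(Z_n\otimes\kk).
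\qedhere
\]
\end{proof}

\begin{theorem}\label{criterion}
Let $\kk$ be a countable field with $\dim_\kk\Omega^1_\kk<\infty$, and let $\dX$ be a countable derived noncommutative scheme over $\kk$. The following conditions are equivalent:
\begin{enumerate}
\item[1)] $\dX$ has finite diagonal dimension;
\item[2)] $\dX$ has a geometric realization on a smooth projective variety.
\end{enumerate}
If $\kk$ is perfect, they are also equivalent to the following one:
\begin{enumerate}
\item[3)] $\dX$ has a geometric realization on a separated scheme of finite type.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main} shows that 1) implies 2). Proposition~\ref{necessary} gives the converse, because the derived category of a smooth projective variety is that of a smooth DG algebra. Clearly 2) implies 3). Finally, Lunts proved that the derived category of a separated scheme of finite type over a perfect field embeds into the derived category of a smooth DG algebra \cite[Th.~6.3]{Lu}. So Proposition~\ref{necessary} also shows that 3) implies 1).
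\end{proof}

\begin{corollary}
Let $Z_n$ be the varieties over $\FF_p$ given by Theorem~\ref{main} for $r=0$, and let $\kk$ be any perfect field of characteristic $p$.
\begin{enumerate}
\item[1)] Every smooth quasi-projective variety over $\kk$ of dimension at most $e$ has a geometric realization on $Z_{2e}\otimes\kk$.
\item[2)] Every separated scheme of finite type over $\kk$ has a geometric realization on $Z_n\otimes\kk$ for some $n$.
\item[3)] Let $A$ be a $\kk$-algebra of countable dimension whose projective dimension as a bimodule is at most $n$. Then there is an object $E\in\D(Z_n\otimes\kk)$ with $\operatorname{End}(E)\cong A$ and $\Hom(E,E[j])=0$ for $j\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements 1) and 3) follow from Theorem~\ref{main} and Example~\ref{examples}. In 2) the scheme is defined over a countable perfect subfield, where it has finite diagonal dimension by Theorem~\ref{criterion}. We apply Theorem~\ref{main} over this subfield and then use (E3).
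\end{proof}

\begin{corollary}
Every smooth and proper derived noncommutative scheme over an arbitrary field has a geometric realization on a smooth projective variety.
\end{corollary}

\begin{proof}
It comes by base change from a smooth and proper noncommutative scheme over a finitely generated subfield \cite{To2}. Apply Theorem~\ref{main} and (E3).
\end{proof}

\subsection{The condition on the base field}

\begin{theorem}\label{sharp}
For a field $\kk$ the following conditions are equivalent:
\begin{enumerate}
\item[1)] $\Omega^1_\kk$ is finite dimensional;
\item[2)] for every $n$, all countable derived noncommutative schemes over $\kk$ of diagonal dimension at most $n$ have geometric realizations on one smooth projective variety;
\item[3)] all elliptic curves over $\kk$ have geometric realizations on one separated scheme of finite type.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Example~\ref{examples}, it remains to show that 3) implies 1). Let $Z$ be as in 3). It is defined over a finitely generated subfield $\kk_0$. If $\Omega^1_\kk$ is infinite dimensional, there is a nonzero derivation $\partial$ of $\kk$ that vanishes on $\kk_0$. Choose an elliptic curve $X$ whose $j$-invariant satisfies $\partial j\ne0$, and an embedding $\Phi\colon\D(X)\to\D(Z)$.

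Consider the two homomorphisms $c\mapsto c$ and $c\mapsto c+\varepsilon\partial c$ from $\kk$ to the ring of dual numbers $\kk[\varepsilon]$. They give the same base change $Z[\varepsilon]$ of $Z$, and they give two deformations $X'$ and $X''$ of $X$. By (E3), we obtain $\kk[\varepsilon]$-linear embeddings of $\D(X')$ and $\D(X'')$ into $\D(Z[\varepsilon])$. Every object on $X'$ or $X''$ is an extension of two direct images from $X$. Hence both essential images equal the localizing subcategory generated by the direct image of $\Phi(\D(X))$.

We get a $\kk[\varepsilon]$-linear equivalence $\D(X')\cong\D(X'')$ that reduces to the identity. Its kernel on $X'\times_{\kk[\varepsilon]}X''$ is a flat deformation of $\cO_\Delta$. The direct image of this sheaf to either factor is a line bundle, so its support is the graph of an isomorphism $X'\cong X''$. But the $j$-invariants of $X'$ and $X''$ are $j$ and $j+\varepsilon\partial j$. This is a contradiction.
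\end{proof}

\begin{remark}
The linear growth of $\dim Z_n$ for $r=0$ is optimal up to a constant. Suppose that $\PP^n$ is realized over a countable field on a smooth projective variety of dimension $e$. The resolution in Example~\ref{examples} allows us to apply Proposition~\ref{necessary} with $s=2e+1$, so $\ddim\PP^n\le8e+3$. The diagonal of $\PP^n$ is compact, so finite sums suffice in Definition~\ref{ddim}. Then the lower bound of \cite{Ro} and Beilinson's resolution give $\ddim\PP^n=n$. Thus $e\ge(n-3)/8$.
\end{remark}

\end{document}
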